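\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\TUR}[2]{\mathrm{T}[#1;#2]}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{A short proof that generalised Tur\'an patterns are product-optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(s,q)$-graph is a multigraph with at most $q$ edges on any $s$ vertices.
Falgas-Ravry, Mond, Sarkar and Souza showed that, for a family of pairs $(s,q)$
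with large ambient multiplicity, the product of the edge multiplicities is
asymptotically maximised by blow-ups of a two-level generalised Tur\'an pattern,
and they proved stability. We give a short, self-contained proof of their theorem,
including its explicit range of multiplicities. The proof rests on a
complementation argument and applies unchanged to patterns with any number of
levels. A brief addition gives the exact extremal value for large $n$.
\end{abstract}

\maketitle

\section{Introduction}

We study how large the product of the edge multiplicities of a multigraph can be
when no $s$ vertices span more than $q$ edges. Our aim is a simple proof of the
main theorem of Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS}.
Section~\ref{sub:background} recalls the problem, Section~\ref{sub:previous}
states their theorem, and Section~\ref{sub:ours} describes what we prove and
which ideas are new.

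\subsection{Background and motivation}\label{sub:background}

A multigraph $G=(V,w)$ gives each pair $uv$ of vertices a multiplicity
$w(uv)\in\mathbb Z_{\ge0}$. It is an \emph{$(s,q)$-graph} if the multiplicities
inside each $s$-set sum to at most $q$. The problem of maximising the number of
edges under this condition goes back to Erd\H{o}s~\cite{Erdos} for graphs.
F\"uredi and K\"undgen~\cite{FK} solved it asymptotically for integer-weighted graphs.

In order to count $(s,q)$-graphs, Mubayi and Terry~\cite{MT1,MT2} asked instead
for the maximum $\ex_\Pi(n,s,q)$ of $P(G)=\prod_{uv}w(uv)$ over all $(s,q)$-graphs
on $n$ vertices. By the averaging argument of Katona, Nemetz and
Simonovits~\cite{KNS}, the sequence $\ex_\Pi(n,s,q)^{1/\binom n2}$ is
non-increasing for $n\ge s$. Its limit is denoted by $\ex_\Pi(s,q)$.

\subsection{Previous work on the Mubayi--Terry problem}\label{sub:previous}

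We follow the notation of~\cite{FMSS}.

\begin{definition}[Generalised Tur\'an patterns]
Let $\bfr=(r_0,\dots,r_d)$ consist of non-negative integers with $r_0,r_d>0$, and
let $a>d$ be an integer. The pattern $T=\TUR{\bfr}{a}$ has $r_j$ vertices of
\emph{level} $j$ for each $j$. A vertex of level $j$ has a loop of multiplicity
$a-j$, and distinct vertices of levels $i$ and $j$ are joined with multiplicity
$a+1-\min\{i,j\}$.
\end{definition}

A \emph{blow-up} of $T$ is a multigraph with one part, possibly empty, for each
vertex of $T$. Pairs inside a part take the multiplicity of the corresponding
loop, and pairs between two parts take that of the corresponding edge. Let
$\Sigma_n(T)$ and $\Pi_n(T)$ be the largest sum and the largest product of
multiplicities in an $n$-vertex blow-up, and let
$\pi_T=\lim_{n\to\infty}\log\Pi_n(T)/\binom n2$. Blow-ups attaining $\Pi_n(T)$ are
\emph{product-optimal}. The \emph{edit distance} $\Delta(G,H)$ counts the pairs on
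which $G$ and $H$ differ.

\begin{definition}
Let $q=\Sigma_s(T)$. We call $T$ \emph{$s$-optimal} if $\ex_\Pi(s,q)=e^{\pi_T}$
and every $n$-vertex $(s,q)$-graph $G$ with $P(G)\ge\Pi_n(T)^{1-o(1)}$ is within
edit distance $o(n^2)$ of a product-optimal blow-up of $T$.
\end{definition}

Day, Falgas-Ravry and Treglown~\cite[Conjecture 3.2]{DFT} conjectured that
$\ex_\Pi(n,s,\Sigma_s(T))=\Pi_n(T)$ for large $n$ when $\bfr=(r,0,\dots,0,1)$ and
$s\ge r(d+1)+2$. Extending work of Mubayi and Terry, they proved this in several
cases and settled the case $d=0$ of a single level. They also asked about general
$\bfr$~\cite[Question 12.3]{DFT}. Falgas-Ravry~\cite{FR} obtained the asymptotic
answer for $d=1$ and $s=2r+2$. The following theorem collects the main results
of~\cite{FMSS} for large $a$, namely Theorems 1.12, 1.15 and 1.17 there and the
technical Theorem 4.8 from which they are derived.

\begin{theorem}[Falgas-Ravry, Mond, Sarkar and Souza]\label{thm:FMSS}
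Let $r,t,d\ge1$, let $\bfr$ be the $(d+1)$-tuple $(r,0,\dots,0,t)$, and put
$s_0=r(dt+1)+t+1$. For every $s\ge s_0$, the pattern $\TUR{\bfr}{a}$ is $s$-optimal
for all sufficiently large $a$. It is $s_0$-optimal whenever $a>d$ and
\begin{equation}\label{eq:poly}
(a+1)^{t(d-1)(2t-1)+2t}(a-d)^{2t-1}(a-d+1)^{(2t-1)(t-1)}>a^{td(2t-1)+2t}.
\end{equation}
For $t=1$, this inequality holds whenever $a>d^2+d$.
\end{theorem}

The proof in~\cite{FMSS}, the only one we know of, starts from a case-by-case
description of the blow-ups attaining $\Sigma_n(T)$, with calculations carried out
in Sarkar's thesis~\cite{Sarkar}. It then finds a regular set of vertices with the
largest permitted number of edges, determines its structure, and analyses the ways
in which another vertex can attach to it. Values $s>s_0$ need a separate step-up
argument from~\cite{DFT}.

\subsection{Our contributions}\label{sub:ours}

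We attach to $\bfr$ a rational number $\lambda(\bfr)$, its \emph{slope}, by the recursion
\begin{equation}\label{eq:slope}
\frac1{\lambda(r_d)}=r_d,\qquad
\frac1{\lambda(r_j,\dots,r_d)}=r_j+\frac1{1+\lambda(r_{j+1},\dots,r_d)}.
\end{equation}
Write $\lambda(\bfr)=m/p$ in lowest terms. For the tuple in
Theorem~\ref{thm:FMSS} we have $m=dt+1$ and $p=rm+t=s_0-1$. Hence the next result
contains that theorem.

\begin{theorem}\label{thm:main}
Let $\bfr$ have slope $m/p$ and let $s>p$. Then $T=\TUR{\bfr}{a}$ is $s$-optimal in
each of the following cases:
\begin{enumerate}[(i)]
\item $a$ is sufficiently large in terms of $\bfr$ and $s$;
\item $d=0$ and $a\ge1$;
\item $d\ge1$, $\bfr=(r,0,\dots,0,t)$, $s\le2p$, and $a>d$ satisfies
\eqref{eq:poly}, as it does when $t=1$ and $a>d^2+d$.
\end{enumerate}
\end{theorem}

The general case of (i) was left open in~\cite[Section 5.1]{FMSS}. A little extra
work gives an exact result, which confirms the conjecture of Day, Falgas-Ravry and
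Treglown for large $a$.

\begin{theorem}\label{thm:exact}
In each case of Theorem~\ref{thm:main}, and for all sufficiently large $n$, we have
$\ex_\Pi(n,s,\Sigma_s(T))=\Pi_n(T)$. The extremal multigraphs are exactly the
product-optimal blow-ups of $T$.
\end{theorem}

Several ingredients come from earlier work. Sums of floor functions, the averaging
used with them, and the recursive constructions are due to F\"uredi and
K\"undgen~\cite{FK}. Passing from $s$-sets to smaller sets by a degree condition
appears in~\cite{DFT}, and weighted averaging of degrees in~\cite{FR}. Heavy sets,
the idea of growing them one vertex at a time, and the extraction of a clique from
a nearly regular heavy set are from~\cite{FMSS}.

The new ingredient is that, inside a heavy set of size $2p$, the complement of a
heavy $p$-set is again heavy. This forces twin vertices, after which the structure
follows by induction along the Euclidean algorithm. We never determine the part
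sizes of the blow-ups attaining $\Sigma_n(T)$, we need no case analysis of
attachments, and we treat all $s$ at once.

\subsection{Organisation of this paper}

Section~\ref{sec:prelim} restates the problem in terms of the slope.
Theorem~\ref{thm:main} is proved in Sections~\ref{sub:heavy}
and~\ref{sub:proof}. The independent addition needed for Theorem~\ref{thm:exact}
is in Section~\ref{sub:exact}, and Section~\ref{sec:conclusion} contains some remarks.

\section{General preliminaries: deficiencies and floor sums}\label{sec:prelim}

\subsection{Basic notions and notation}

The \emph{deficiency} of a pair is $f(uv)=a+1-w(uv)$. For any integer-valued
function $f$ on pairs, let $f(X)$ be its sum over the pairs inside $X$, and let
$f(v,X)=\sum_{x\in X\setminus\{v\}}f(vx)$. We write $X+v$ and $X-v$ for adding and
removing a vertex, $\{y\}$ for the fractional part of a real number $y$, and $J_k$
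for the $k\times k$ all-ones matrix. Asymptotic notation refers to $n\to\infty$
with all other parameters fixed.

For a positive rational $\lambda=m/p$ in lowest terms, put
\[
F(k)=F_\lambda(k)=\sum_{i=0}^{k-1}\fl{\lambda i},\qquad
N(k)=\bigl|\{0\le i\le k:\{\lambda i\}\le\{\lambda k\}\}\bigr|.
\]
When $\lambda<1$ we write $\lambda'=m/(p-m)$, so that $1/\lambda=1+1/\lambda'$.

\subsection{Floor sums and heavy sets}

\begin{lemma}\label{lem:floor}
The following hold for all $k\ge0$.
\begin{enumerate}[(i)]
\item $F(p+k)=F(p)+F(k)+mk$.
\item $2F(k+1)=(k+1)(\fl{\lambda k}-1)+N(k)$.
\item If $\lambda>1$, then $F_\lambda(k)=F_{\lambda-1}(k)+\binom k2$.
\item If $\lambda<1$, then
$F_\lambda(k)=\min_{j+h=k}\bigl(\binom j2+F_{\lambda'}(h)\bigr)$. Moreover
$F_\lambda(j+h)=\binom j2+F_{\lambda'}(h)$ whenever $j=\fl{\lambda'h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) are immediate. For (ii), note that
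$\fl{\lambda i}+\fl{\lambda(k-i)}$ equals $\fl{\lambda k}$ if
$\{\lambda i\}\le\{\lambda k\}$ and equals $\fl{\lambda k}-1$ otherwise, and sum
over $0\le i\le k$.

For (iv), the sequence $(\fl{\lambda i})_{i\ge0}$ has
$\lceil j/\lambda\rceil=j+\lceil j/\lambda'\rceil$ terms below any integer $j\ge0$.
It is therefore obtained by merging $(i)_{i\ge0}$ and $(\fl{\lambda'i})_{i\ge0}$
in non-decreasing order, which gives the formula. If $j=\fl{\lambda'h}$, then the
first $j$ terms of the former sequence and the first $h$ terms of the latter are at
most $j$, while all other terms are at least $j$. So this split attains the minimum.
\end{proof}

\begin{lemma}\label{lem:up}
If $s>p$ and $f(X)\ge F(s)$ for every $s$-set $X$, then $f(X)\ge F(|X|)$ whenever
$|X|\ge s$.
\end{lemma}

\begin{proof}
Suppose the bound holds for $k$-sets, where $k>p$, and let $|X|=k+1$. The indices
$0,p,k$ show that $N(k)\ge3$. Summing over the $k$-subsets of $X$ and using
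Lemma~\ref{lem:floor}(ii), we get
\[
(k-1)f(X)\ge(k+1)F(k)=(k-1)F(k+1)+N(k)-(k+1)>(k-1)\bigl(F(k+1)-1\bigr).\qedhere
\]
\end{proof}

\begin{definition}
A set $X$ is \emph{$\lambda$-sparse} if $f(Y)\ge F_\lambda(|Y|)$ for all
$Y\subseteq X$. It is \emph{$\lambda$-heavy}, or just \emph{heavy}, if in addition
$f(X)=F_\lambda(|X|)$. A vertex $x$ of a heavy set $X$ is \emph{removable} if
$X-x$ is heavy.
\end{definition}

\begin{lemma}\label{lem:removable}
In a heavy set $X$ of size $k+1$, every vertex has $f(x,X)\le\fl{\lambda k}$, with
equality exactly when $x$ is removable. There are at least $N(k)\ge1$ removable
vertices. In particular, $X$ has heavy subsets of all smaller sizes.
\end{lemma}

\begin{proof}
The first statement follows from $f(x,X)=F(k+1)-f(X-x)$ and $f(X-x)\ge F(k)$. The
second follows from $\sum_xf(x,X)=2F(k+1)$ and Lemma~\ref{lem:floor}(ii).
\end{proof}

\subsection{Patterns}\label{sub:patterns}

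Define a symmetric $p\times p$ matrix $M_\lambda$, with all row sums equal to $m$, by
\[
M_1=(1),\qquad M_\lambda=M_{\lambda-1}+J_p\quad(\lambda>1),\qquad
M_\lambda=J_m\oplus M_{\lambda'}\quad(\lambda<1).
\]
We say that $f$ is a \emph{blow-up} of a symmetric matrix $M$ if there is a map $c$
from vertices to indices with $f(uv)=M_{c(u)c(v)}$ for all $u\ne v$.

Now let $T=\TUR{\bfr}{a}$ and $\lambda=\lambda(\bfr)$. Let $\tau$ be the matrix of
deficiencies of $T$, with the loops on the diagonal. Writing $\ell(v)$ for the level
of $v$, we have $\tau_{vv}=\ell(v)+1$ and $\tau_{uv}=\min\{\ell(u),\ell(v)\}$ for $u\neq v$.

\begin{lemma}\label{lem:pattern}
The matrix $M_\lambda$ is obtained from $\tau$ by repeating each index a positive
number of times. Moreover $\Sigma_k(T)=(a+1)\binom k2-F_\lambda(k)$ for all $k$.
\end{lemma}

\begin{proof}
The matrix $\tau$ is built from $(1)$, starting at level $d$, by two operations:
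taking the direct sum with $(1)$, which adds a vertex, and adding $1$ to all
entries, which starts a new level. By \eqref{eq:slope}, the first adds $1$ to the
reciprocal of the slope and the second adds $1$ to the slope. They thus match the
two rules defining $M_\lambda$, which proves the first statement. By induction on
$m+p$ and Lemma~\ref{lem:floor}(iii) and (iv), the least total deficiency of a
$k$-vertex blow-up of $M_\lambda$ is $F_\lambda(k)$. This proves the second.
\end{proof}

So $G$ is an $(s,\Sigma_s(T))$-graph exactly when $f(X)\ge F(s)$ for every $s$-set
$X$. To handle products, put
\[
\phi(k)=\log\frac{a+1}{a+1-k}\Big/\log\frac{a+1}{a}\qquad(k\le a).
\]
This function is increasing and convex, with $\phi(0)=0$ and $\phi(1)=1$. Hence
$\phi(k)\ge k$ for all integers $k\le a$, and $\phi(k+1)-\phi(k)\ge1$ for
$0\le k<a$. If $G$ has positive multiplicities, let
$\cost(G)=\sum_{uv}\phi(f(uv))$, and call $\sum_{u\ne v}\phi(f(uv))$ the
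\emph{cost-degree} of $v$. Since
\[
\log P(G)=\binom n2\log(a+1)-\cost(G)\log\frac{a+1}a,
\]
maximising the product amounts to minimising the cost.

A blow-up of $T$ with part sizes $x_vn$ has cost $Q(\bfx)\binom n2+O(n)$, where
\begin{align*}
Q(\bfx)&=\sum_{u,v}\phi(\tau_{uv})x_ux_v\\
&=\sum_v\bigl(\phi(\ell(v)+1)-\phi(\ell(v))\bigr)x_v^2
+\sum_{j=1}^d\bigl(\phi(j)-\phi(j-1)\bigr)\Bigl(\sum_{\ell(v)\ge j}x_v\Bigr)^2.
\end{align*}
This form is positive definite, so it has a unique minimiser $\bfx^\star$ among
probability vectors. Put $\rho=Q(\bfx^\star)$, so that
$\pi_T=\log(a+1)-\rho\log\frac{a+1}a$. Define a probability vector
$(\xi_1,\dots,\xi_p)$ by sharing each $x^\star_v$ equally among the indices of
$M=M_\lambda$ that repeat $v$. If all $\xi_i$ are positive, the Lagrange condition gives
\begin{equation}\label{eq:balance}
\sum_{j=1}^p\phi(M_{ij})\,\xi_j=\rho\qquad\text{for all }i.
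\end{equation}
Conversely, by convexity, a positive probability vector that is constant on repeated
indices and makes these $p$ sums equal must be $\xi$, and their common value is $\rho$.

\section{The large ambient multiplicity regime}\label{sec:large}

\subsection{Strategy}

We first show that a heavy $2p$-set is a blow-up of $M_\lambda$. This involves
neither $a$ nor products. In a multigraph with small cost-degrees, every small heavy
set grows greedily into one of size $2p$. So, given a heavy $p$-set $Z$, each other
vertex either copies a vertex of $Z$ or has total deficiency at least $m+1$ to $Z$.
One weighted average shows that vertices of the second kind are rare.

\subsection{Preliminaries: heavy sets on $2p$ vertices}\label{sub:heavy}

For a heavy $p$-set $Z$, let $M(Z)$ be the matrix indexed by $Z$ with off-diagonal
entries $f(xy)$ and diagonal entries $m-f(x,Z)$. Its row sums are all $m$.

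\begin{lemma}[Twins]\label{lem:twins}
Let $X$ be a heavy $2p$-set, let $Z\subset X$ be a heavy $p$-set, and put
$Z'=X\setminus Z$.
\begin{enumerate}[(i)]
\item The set $Z'$ is heavy, $f(v,Z)=m$ for all $v\in Z'$, and $f(x,Z')=m$ for all $x\in Z$.
\item There is a map $c\colon X\to Z$, equal to the identity on $Z$, such that
$f(uv)=M(Z)_{c(u)c(v)}$ for all distinct $u,v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $v\in Z'$ has $f(v,Z)\ge F(p+1)-F(p)=m$. By Lemma~\ref{lem:floor}(i),
\[
F(2p)=f(Z)+f(Z')+\sum_{v\in Z'}f(v,Z)\ge2F(p)+mp=F(2p).
\]
So equality holds throughout. This and symmetry give (i).

Let $v\in Z'$. The set $Z+v$ is heavy and $N(p)=2$, so it has a removable vertex
$x\neq v$. Put $c(v)=x$. Then $Z-x+v$ is a heavy $p$-subset of $X$, with complement
$Z'-v+x$. Applying (i) to both partitions of $X$ gives
\[
f(y,Z)=m=f(y,Z-x+v)\quad(y\in Z'-v),\qquad
f(y,Z')=m=f(y,Z'-v+x)\quad(y\in Z-x).
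\]
Hence $f(vy)=f(xy)$ for all $y\in X\setminus\{v,x\}$. As $f(v,Z)=m$, we also have
$f(vx)=M(Z)_{xx}$. This proves (ii) for pairs meeting $Z$. For distinct $u,v\in Z'$
we then get $f(uv)=f(u\,c(v))=M(Z)_{c(u)c(v)}$.
\end{proof}

\begin{lemma}[Identification]\label{lem:identify}
If a heavy $p$-set $Z$ lies in a heavy $2p$-set $X$, then $M(Z)=M_\lambda$ for some
ordering of $Z$.
\end{lemma}

\begin{proof}
We use induction on $m+p$, the case $\lambda=1$ being trivial. If $\lambda>1$,
replace $f$ by $f-1$ and $\lambda$ by $\lambda-1$. This preserves heaviness and
subtracts $J_p$ from $M(Z)$, so induction applies. Assume then that $\lambda<1$, and
note that $f\ge F(2)=0$ on $X$. Call $B\subseteq Y$ a \emph{block} of $Y$ if $f=1$
on all pairs inside $B$ and $f=0$ on all pairs between $B$ and $Y\setminus B$.

\emph{Finding a block.} Choose $k$ with $p\le k<2p$ and $mk\equiv m-1\pmod p$, and
put $D=\fl{\lambda k}\ge m$. We have $\{\lambda i\}\le\{\lambda k\}$ exactly when
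$\{\lambda i\}<\lambda$, that is, when $\fl{\lambda i}=\fl{\lambda(i-1)}+1$.
Therefore $N(k)=D+1$ and $\fl{\lambda(k-1)}=D-1$.

Add to $Z$ a heavy $(k+1-p)$-subset of $X\setminus Z$. By Lemmas~\ref{lem:twins}(i)
and~\ref{lem:floor}(i), the resulting $(k+1)$-set $Y$ is heavy. Let $B_0$ be its set
of removable vertices. By Lemma~\ref{lem:removable}, $|B_0|\ge D+1$, and distinct
$u,v\in B_0$ satisfy $f(u,Y)=D$ and $f(u,Y-v)\le D-1$. So $f\ge1$ inside $B_0$, and
$f(u,Y)=D$ forces $B_0$ to be a block of $Y$ of size $D+1$.

Every $x\in Z$ has $f(x,Z)\le\fl{\lambda(p-1)}<D$, so some $v\in B_0$ lies outside
$Z$. Thus $C=B_0\cap Z$ is a block of $Z$ of size $f(v,Z)=m$, and $J_m$ is a direct
summand of $M(Z)$ indexed by $C$. By Lemma~\ref{lem:twins}(ii), $B=c^{-1}(C)$ is a
block of $X$. It has size $2m$, because $|B\setminus Z|=f(x,X\setminus Z)=m$ for $x\in C$.

\emph{Removing the block.} Let $W\subseteq X\setminus B$ have size $h$, and put
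$j=\fl{\lambda'h}\le2m$. Adding $j$ vertices of $B$ to $W$ and using
Lemma~\ref{lem:floor}(iv), we find
\[
f(W)+\binom j2\ge F_\lambda(j+h)=F_{\lambda'}(h)+\binom j2.
\]
Equality holds for $W=X\setminus B$, where $j=2m$, and for $W=Z\setminus C$, where
$j=m$. So these two sets are $\lambda'$-heavy, of sizes $2(p-m)$ and $p-m$. By
induction, $M(Z)=J_m\oplus M_{\lambda'}=M_\lambda$ in a suitable order.
\end{proof}

\subsection{Extremal geometric density and stability: proof of Theorem~\ref{thm:main}}
\label{sub:proof}

Fix $T=\TUR{\bfr}{a}$ of slope $\lambda=m/p$ and fix $s>p$. Put $q=\Sigma_s(T)$,
$M=M_\lambda$ and $S=\max\{s,2p\}$. The size of $a$ enters only through the two
hypotheses of the following statement.

\begin{theorem}\label{thm:technical}
The pattern $T$ is $s$-optimal provided that
\begin{align}
\rho k&<\fl{\lambda k}+1&&\text{for }1\le k<S,\label{eq:C1}\\
\rho&<(m+1)\xi_i&&\text{for }1\le i\le p.\label{eq:C2}
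\end{align}
\end{theorem}

\begin{lemma}\label{lem:structure}
Assume \eqref{eq:C1} and \eqref{eq:C2}. Let $G$ be an $n$-vertex $(s,q)$-graph with
positive multiplicities and all cost-degrees at most $(\rho+o(1))n$. Then, after
deleting $o(n)$ vertices, $G$ is a submultigraph of a blow-up of $T$.
\end{lemma}

\begin{proof}
Let $X$ be a set of size $k$, where $1\le k<S$. As $f\le\phi(f)$ and all
multiplicities lie between $1$ and $q$, we have
$\sum_{v\notin X}f(v,X)\le k(\rho+o(1))n$. By \eqref{eq:C1} and integrality, some
$v\notin X$ has $f(v,X)\le\fl{\lambda k}$. Adding $v$ to $X$ does not increase
$f(X)-F(|X|)$. By Lemma~\ref{lem:up}, this quantity is non-negative once $|X|=S$.
It follows that all sets of size at most $S$ are $\lambda$-sparse, so $f\ge0$, and
that every non-empty heavy set of size less than $S$ extends by one vertex to a heavy set.

Single vertices are heavy, so there is a heavy $p$-set $Z$, and any such set lies in
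a heavy $2p$-set. By Lemma~\ref{lem:identify} we may write $Z=\{z_1,\dots,z_p\}$ with
$M(Z)=M$. Say that $v\notin Z$ \emph{has type $i$} if $f(vz_j)=M_{ij}$ for all $j$.
Define the \emph{score} of $v$ to be $\sum_j\xi_j\phi(f(vz_j))$, and put
$\gamma=(m+1)\min_i\xi_i-\rho$, which is positive by \eqref{eq:C2}.

\begin{claim}\label{claim}
A vertex outside $Z$ has score $\rho$ if it has a type, and score at least
$\rho+\gamma$ otherwise. If distinct vertices $u,v$ have types $i,j$, then
$f(uv)\ge M_{ij}$.
\end{claim}

\begin{proof}
The first assertion is \eqref{eq:balance}. Every $v\notin Z$ has $f(v,Z)\ge m$. If
equality holds, then $Z+v$ is heavy and lies in a heavy $2p$-set, so $v$ has a type
by Lemma~\ref{lem:twins}(ii). A vertex with no type therefore has $f(v,Z)\ge m+1$,
and its score is at least $(m+1)\min_i\xi_i$. Finally, if $u,v$ have types $i,j$,
then $Z-z_i+u$ is heavy, so $m\le f(v,Z-z_i+u)=m-M_{ij}+f(uv)$.
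\end{proof}

The sum of all scores is at most the $\xi$-weighted average of the cost-degrees of
$z_1,\dots,z_p$, and so at most $(\rho+o(1))n$. By the claim, all but $o(n)$ vertices
have a type, and these induce a submultigraph of a blow-up of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Define $\rho^*$ by $\log\ex_\Pi(s,q)=\log(a+1)-\rho^*\log\frac{a+1}a$. The least cost
of an $n$-vertex $(s,q)$-graph is then $(\rho^*+o(1))\binom n2$. Blow-ups of $T$ are
$(s,q)$-graphs, so $\rho^*\le\rho$. Let $G$ be any $(s,q)$-graph of cost
$(\rho^*+o(1))\binom n2$.

Fix $\eps\in(0,1/2)$. While the current multigraph, on $k$ vertices say, has a vertex
of cost-degree greater than $(\rho^*+\eps)(k-1)$, delete such a vertex. If we reached
$k=\fl{(1-\eps)n}$, the remaining cost would be at most
\[
(\rho^*+o(1))\binom n2-(\rho^*+\eps)\left(\binom n2-\binom k2\right)
=\rho^*\binom k2-\Omega(n^2),
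\]
which is impossible for large $n$. Letting $\eps$ tend to $0$ slowly, we see that
Lemma~\ref{lem:structure} applies after deleting $o(n)$ vertices.

Hence there is a blow-up $H$ of $T$ on $V(G)$, with part sizes $x_vn$ say, whose
multiplicities are at least those of $G$ on all but $o(n^2)$ pairs. Each strict
inequality adds at least $1$ to the cost, and the cost of a pair is bounded. Thus
\[
\rho^*+o(1)\ge Q(\bfx)+\Delta(G,H)\Big/\binom n2\ge\rho\ge\rho^*.
\]
We conclude that $\rho^*=\rho$, that $\Delta(G,H)=o(n^2)$, and that
$Q(\bfx)\to\rho$. By uniqueness of the minimiser, $\bfx\to\bfx^\star$. The part
proportions of product-optimal blow-ups have the same limit, so moving $o(n)$
vertices makes $H$ product-optimal. Since $P(G)\ge\Pi_n(T)^{1-o(1)}$ implies
$\cost(G)\le(\rho+o(1))\binom n2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check \eqref{eq:C1} and \eqref{eq:C2}.

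\textbf{Cases (i) and (ii).} Suppose $\phi$ is replaced by the identity. Then $Q$ is
still positive definite, and the row sums of $M$ give $\xi_i=1/p$ and $\rho=\lambda$.
These values satisfy both strict inequalities. If $d=0$, the entries of $M$ are $0$
and $1$, so the replacement changes nothing. In general $\phi(k)\to k$ as
$a\to\infty$, so $\xi_i\to1/p$ and $\rho\to\lambda$ by compactness and uniqueness of
the minimiser.

\textbf{Case (iii).} Here $m=dt+1$, $p=rm+t$ and $S=2p$. The matrix $M$ is the direct
sum of $r$ copies of $J_m$ and one copy of $dJ_t+I_t$, where $I_t$ is the identity.
Put $\Phi=(t-1)\phi(d)+\phi(d+1)$. Solving \eqref{eq:balance} gives $\xi_i=\rho/m$ on
the first $rm$ indices, $\xi_i=\rho/\Phi$ on the last $t$, and $1/\rho=r+t/\Phi$.

Let $L=d(2t-1)+2$ and $K=rL+2t-1$. On taking logarithms, \eqref{eq:poly} becomes
$(2t-1)\Phi<tL$. This says that $\Phi<m+1/(2t-1)$, which gives \eqref{eq:C2}. It also
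says that $\rho<L/K$. Now $Lp-Km=1$ and $K\ge p$, so any fraction $j/k$ strictly
between $m/p$ and $L/K$ has
\[
k=p(Lk-jK)+K(jp-mk)\ge p+K\ge2p.
\]
For $k<2p$ we therefore have $(\fl{\lambda k}+1)/k\ge L/K>\rho$, which is \eqref{eq:C1}.

Finally, for $t=1$ the inequality \eqref{eq:poly} reads $(1+1/a)^{d+1}(1-d/a)>1$. By
Bernoulli's inequality the left-hand side is at least $1+(a-d^2-d)/a^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of
Theorem~\ref{thm:FMSS}.

\subsection{The exact result: proof of Theorem~\ref{thm:exact}}\label{sub:exact}

We continue to assume \eqref{eq:C1} and \eqref{eq:C2}, and follow the stability
method of Simonovits~\cite{Sim}.

\begin{lemma}\label{lem:nodelete}
For large $n$, no vertices need to be deleted in Lemma~\ref{lem:structure}.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:technical}, $V(G)$ has a partition into sets $V_1,\dots,V_p$ with
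$|V_i|=(\xi_i+o(1))n$ such that $f=M_{ij}$ on all but $o(n^2)$ pairs between $V_i$ and
$V_j$. Choose $z_i\in V_i$ uniformly and independently. With probability $1-o(1)$ we
have $f(z_iz_j)=M_{ij}$ for all $i\ne j$. In that case $Z=\{z_1,\dots,z_p\}$ is a copy
of the heavy set found in Lemma~\ref{lem:structure}, so Claim~\ref{claim} applies to it.

Fix a vertex $u$ and set $f(uu)=0$. The estimates below are uniform in $u$. The score
of $u$ is non-negative, and its expectation is at most $\rho+o(1)$ by the bound on
cost-degrees. By Claim~\ref{claim}, $u$ has a type with probability $1-o(1)$. In
particular, the independent variables $f(uz_1),\dots,f(uz_p)$ sum to $m$ with
probability $1-o(1)$. Resampling $z_i$ thus changes $f(uz_i)$ with probability $o(1)$,
so each of these variables takes a single value with probability $1-o(1)$. Hence there
is an index $c(u)$ such that $u$ has type $c(u)$ with probability $1-o(1)$. For any
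distinct $u,v$, some choice of $Z$ works for both, and Claim~\ref{claim} gives
$f(uv)\ge M_{c(u)c(v)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:nodelete} there is $\eps\in(0,1/2)$ such that, for large $k$, every
$k$-vertex $(s,q)$-graph with positive multiplicities and cost-degrees at most
$(\rho+\eps)(k-1)$ is a submultigraph of a blow-up of $T$. Let $b(k)$ be the least cost
of a $k$-vertex blow-up. Adding a vertex to a random part, chosen according to
$\bfx^\star$, shows by \eqref{eq:balance} that $b(k)\le b(k-1)+\rho(k-1)$.

Let $n$ be large and let $G$ be an $n$-vertex $(s,q)$-graph with $\cost(G)\le b(n)$.
Run the deletion process from the proof of Theorem~\ref{thm:technical} with this
$\eps$. It stops at a multigraph on $k\ge n/2$ vertices, which has cost at least
$b(k)$. If $k<n$, then
\[
\cost(G)>b(k)+\rho\left(\binom n2-\binom k2\right)\ge b(n),
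\]
a contradiction. So $G$ is itself a submultigraph of a blow-up of $T$. As its cost is
at most $b(n)$, it is a product-optimal blow-up.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

The size $2p$ in Section~\ref{sub:heavy} cannot be reduced in general. For
$\lambda=2/3$, put $f=0$ on the edges of a pentagon and $f=1$ on its diagonals. This is
a heavy set of size $2p-1$ with no twins.

Two questions from~\cite{FMSS} remain. Their Conjecture 1.14 predicts that, for large
$a$, a generalised Tur\'an pattern is asymptotically optimal for every $q$.
Theorem~\ref{thm:main} covers only the values $q=\Sigma_s(T)$ with $s>p$. They also
suggest that $a>d$ may already suffice for optimality. For $\bfr=(r,0,\dots,0,1)$ and
$s\le2p$, our conditions \eqref{eq:C1} and \eqref{eq:C2} need $a$ of order $d^2$, so
that range seems to require a further idea.

\end{document}
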